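\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Pure infiniteness of ample groupoid $C^*$-algebras]{A direct approach to ideals and strong pure infiniteness of ample groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

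\begin{abstract}
We give a short, self-contained proof of a theorem of B\"onicke and Li: the reduced $C^*$-algebra of an inner exact, essentially principal, ample groupoid $G$ is (strongly) purely infinite exactly when the non-zero projections of $C_0(G^{(0)})$ are properly infinite in it, or equivalently, remain infinite in every quotient in which they survive. We obtain strong pure infiniteness straight from its definition, by shrinking compact open sets of units without changing the orbits they meet. No structure theory of purely infinite $C^*$-algebras is used. We also include a short proof of their characterization of ideal separation for \'etale groupoids.
\end{abstract}

\maketitle

\section{Introduction}

Purely infinite simple $C^*$-algebras go back to Cuntz \cite{Cu81}. For algebras with non-trivial ideals, Kirchberg and R{\o}rdam distinguished pure infiniteness \cite{KR00} from strong pure infiniteness \cite{KR02}. The first asks that each positive element dominate two copies of itself. The second asks that each positive $2\times 2$ matrix can be approximately diagonalized by a diagonal matrix, and it is the hypothesis of Kirchberg's classification theorem.

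Many examples come from dynamics, and criteria for pure infiniteness were found for crossed products in \cite{RS12,KS18} and for \'etale groupoids in \cite{BCS15}. B\"onicke and Li \cite{BL20} treated non-minimal ample groupoids in two steps. Extending work of Sierakowski \cite{Si10}, they first determined when the ideals are governed by the unit space.

\begin{thmx}[see Theorem~\ref{thm:ideals}]\label{A}
Let $G$ be a locally compact Hausdorff \'etale groupoid. Intersecting with $C_0(G^{(0)})$ gives a bijection from the ideals of $C_r^*(G)$ onto the open invariant subsets of $G^{(0)}$ if and only if $G$ is inner exact and has the residual intersection property.
\end{thmx}

From this they derived their characterization of pure infiniteness, which is our main subject.

\begin{thmx}[see Theorem~\ref{thm:main}]\label{B}
For a locally compact Hausdorff ample groupoid $G$ which is inner exact and essentially principal, the following are equivalent:
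\begin{enumerate}
\item $C_r^*(G)$ is strongly purely infinite.
\item $C_r^*(G)$ is purely infinite.
\item All non-zero projections of $C_0(G^{(0)})$ are properly infinite in $C_r^*(G)$.
\item For each closed invariant $D\subseteq G^{(0)}$, all non-zero projections of $C_0(D)$ are infinite in $C_r^*(G_D)$.
\end{enumerate}
\end{thmx}

The substance of Theorem~\ref{B} is the implication $(4)\Rightarrow(1)$. In \cite{BL20}, one first reaches $(2)$ by combining Theorem~\ref{A}, the uniqueness theorem \cite[Proposition~5.5]{BCFS14}, the comparison result \cite[Lemma~3.2]{BCS15} and the criterion \cite[Proposition~4.7]{KR00}. The step from $(2)$ to $(1)$ is then a theorem of Pasnicu and R{\o}rdam on algebras with the ideal property \cite[Proposition~2.14]{PR07}, which rests in turn on the theory of locally central decompositions \cite[Theorem~6.8]{KR02}. The more general criteria of Kwa\'sniewski and Meyer \cite{KM23} also lead to the strong property through the ideal property, or through the filling families of \cite{KS15}. A recent preprint \cite{OAI26} proves $(2)\Rightarrow(1)$ for all $C^*$-algebras, by a much longer argument.

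We use none of these results, and no countability assumption. Given $a_1,a_2\geq0$ and an off-diagonal entry $c$, we find projections $p_i\in C_0(G^{(0)})$ such that $p_ia_ip_i$ is invertible in its corner, $a_i$ almost lies in the ideal generated by $p_i$, and $p_1cp_2$ is almost zero. The diagonalizing elements can then be written down. The projections are constructed by deleting finitely many compact open pieces from two sets of units, without losing any orbit. The observation that gives the \emph{strong} property is that under $(4)$ every compact open set splits into two halves meeting the same orbits, so that any bisection between two sets can be cut by deleting one half at each end.

Several ingredients have earlier sources. Lemma~\ref{lem:marker} is a variant of the marker lemmas of Krieger \cite{Kr82} and Gao and Jackson \cite{GJ15}, and the splitting in Lemma~\ref{lem:separate} is a topological form of Ore's remark that a graph without isolated vertices has two disjoint dominating sets \cite{Ore62}. Compressing by diagonal elements to approximate the conditional expectation is a standard device (see \cite{RS12,BCS15}). Related smallness and separation conditions appear as hypotheses in \cite{Ma22} and \cite{KS18}. The outline of separating two corners, with norm bounds fixed before the off-diagonal error, is also present in \cite{KS15,OAI26}. Lemma~\ref{lem:absorb} is the projection case of \cite[Proposition~3.5(ii) and Corollary~3.15]{KR00}, and we prove it directly.

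For Theorem~\ref{A} we claim no new idea. The proof below is much shorter than the original and avoids the conditional expectation, but it is the observation \cite[Proposition~2.12]{KM20} of Kwa\'sniewski and Meyer, written out for groupoids. Our contribution is the proof of Theorem~\ref{B}, which does not depend on Theorem~\ref{A}.

\section{Preliminaries}

We fix notation here, and refer to \cite{Ren80,Sims} for the basic constructions.

\subsection{Groupoids}
Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with domain and range maps $d,r$ and unit space $X=G^{(0)}$. Thus $d$ and $r$ are open maps and $X$ is clopen in $G$. We call $G$ \emph{ample} if its compact open bisections form a basis. For $U,V\subseteq X$ and $K\subseteq G$ we write
$$KV=K\cap d^{-1}(V),\qquad UKV=KV\cap r^{-1}(U),\qquad [V]=r(GV).$$
In particular, $[u]$ is the orbit of a unit $u$. A set $V$ is \emph{invariant} if $[V]=V$, and then $G_V=GV$ is a groupoid with unit space $V$. If $V$ is open, so is $[V]$. It follows that orbit closures are invariant. It also follows that in an ample groupoid
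\begin{equation}\label{eq:compact}
O\text{ open},\ C\subseteq[O]\text{ compact}\quad\Longrightarrow\quad C\subseteq[V]\text{ for some compact open }V\subseteq O.
\end{equation}
We call $G$ \emph{essentially principal} if the units with trivial isotropy are dense in every closed invariant subset of $X$.

\subsection{Groupoid $C^*$-algebras}
Put $A=C_r^*(G)$. Ideals are closed and two-sided, and $\gen{a}$ is the ideal generated by $a$. Restriction of functions in $C_c(G)$ extends to a faithful conditional expectation $E:A\to C_0(X)$ and, for each closed invariant $D\subseteq X$, to a surjective $*$-homomorphism $\pi_D:A\to C_r^*(G_D)$. The expectation $E_D$ of $C_r^*(G_D)$ satisfies $E_D(\pi_D(a))=E(a)|_D$. If $U,V\subseteq X$ are compact open and $f\in C_c(G)$, then $1_Uf1_V$ is the restriction of $f$ to $UGV$, extended by zero.

For an open invariant set $O$, the closure $I_O$ of $C_c(G_O)$ is an ideal of $A$. It is a copy of $C_r^*(G_O)$ contained in $\ker\pi_{X\setminus O}$. It is generated by $C_0(O)$, because $f=fh$ whenever $f\in C_c(G_O)$ and $h\in C_c(O)$ equals $1$ on $d(\supp f)$. We call $G$ \emph{inner exact} if $I_O=\ker\pi_{X\setminus O}$ for all such $O$.

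Conversely, an ideal $I$ determines an open set $U_I$ by $I\cap C_0(X)=C_0(U_I)$. This set is invariant. Indeed, if $f\in C_0(U_I)$ does not vanish at $d(g)$, and $\varphi\in C_c(G)$ is supported in an open bisection with $\varphi(g)=1$, then $\varphi f\varphi^*\in I\cap C_0(X)$ does not vanish at $r(g)$. Hence $I_{U_I}\subseteq I$, and
\begin{equation}\label{eq:generated}
\gen{1_V}=I_{[V]}\qquad\text{for every compact open }V\subseteq X.
\end{equation}

\section{Separation of ideals}

Recall that $G$ has the \emph{intersection property} if $0$ is the only ideal of $C_r^*(G)$ meeting $C_0(X)$ trivially. It has the \emph{residual intersection property} if this holds for $G_D$ whenever $D$ is closed and invariant.

\begin{thm}[{\cite[Theorem~3.10]{BL20}}]\label{thm:ideals}
Let $G$ be an \'etale groupoid. The map $\Theta:I\mapsto U_I$ from ideals of $A$ to open invariant subsets of $X$ is surjective. It is injective if and only if $G$ is inner exact and has the residual intersection property, and in that case it is a lattice isomorphism.
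\end{thm}

\begin{proof}
Let $O$ be open and invariant and put $D=X\setminus O$. Since $C_0(O)\subseteq I_O\subseteq\ker\pi_D$ and $C_0(X)\cap\ker\pi_D=C_0(O)$, both $I_O$ and $\ker\pi_D$ lie in the fibre $\Theta^{-1}(O)$. So $\Theta$ is surjective, and its injectivity forces inner exactness.

We may therefore assume that $G$ is inner exact. Each ideal in the fibre contains $I_O=\ker\pi_D$, so it equals $\pi_D^{-1}(J)$ for a unique ideal $J$ of $C_r^*(G_D)$. As $\pi_D$ maps $C_0(X)$ onto $C_0(D)$, an ideal of the form $\pi_D^{-1}(J)$ lies in the fibre exactly when $J\cap C_0(D)=0$. Thus the fibre is a single point if and only if $G_D$ has the intersection property. Finally, if $\Theta$ is bijective, both $\Theta$ and its inverse $O\mapsto I_O$ preserve inclusions.
\end{proof}

\section{Pure infiniteness and paradoxical sets}

Let us recall the definitions. A projection $p$ in a $C^*$-algebra $B$ is \emph{infinite} if the unital algebra $pBp$ contains a non-unitary isometry. A non-zero $a\in B_+$ is \emph{properly infinite} if $a\oplus a$ is a limit of matrices $s^*as$ with $s\in M_{1,2}(B)$. For a projection $p\neq0$, polar decomposition shows that this amounts to the existence of two isometries with orthogonal ranges in $pBp$. The algebra $B$ is \emph{purely infinite} if all its non-zero positive elements are properly infinite. It is \emph{strongly purely infinite} \cite[Definition~5.1]{KR02} if for every positive matrix
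$\left(\begin{smallmatrix}a_1&c\\c^*&a_2\end{smallmatrix}\right)\in M_2(B)$
and every $\epsilon>0$ there are $s_1,s_2\in B$ with
\begin{equation}\label{eq:spi}
\norm{s_1^*a_1s_1-a_1}\leq\epsilon,\qquad \norm{s_2^*a_2s_2-a_2}\leq\epsilon,\qquad \norm{s_1^*cs_2}\leq\epsilon.
\end{equation}

\subsection*{Shrinking sets of units}

\begin{defi}
Let $U\subseteq X$ be compact open. A \emph{full subset} of $U$ is a compact open set $W\subseteq U$ with $[W]=[U]$.
\end{defi}

A full subset of a full subset is full. By \eqref{eq:generated}, passing from $U$ to a full subset does not change the ideal $\gen{1_U}$.

\begin{lem}\label{lem:marker}
Let $G$ be ample and essentially principal, and let $K\subseteq G\setminus X$ be compact. Then every compact open $U\subseteq X$ has a full subset $W$ with $WKW=\emptyset$.
\end{lem}

\begin{proof}
The set $F=\{d(g)\mid g\in K,\ d(g)=r(g)\}$ is compact and consists of units with non-trivial isotropy. For $u\in U$, essential principality gives a unit with trivial isotropy in $U\cap\overline{[u]}$. So the open set $U\setminus F$ meets $\overline{[u]}$, and hence meets $[u]$. Thus $U\subseteq[U\setminus F]$, and by \eqref{eq:compact} there is a full subset $W_0$ of $U$ disjoint from $F$.

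Every element of the compact set $W_0KW_0$ has distinct domain and range. We can therefore cover this set by compact open bisections $S_1,\dots,S_n$ with $d(S_j)\cap r(S_j)=\emptyset$. Define compact open sets
$$W_j=W_{j-1}\setminus r(W_{j-1}S_jW_{j-1}),\qquad j=1,\dots,n.$$
Then $W_jS_jW_j=\emptyset$. A point deleted in step $j$ is in the orbit of a point of $W_{j-1}\cap d(S_j)$, and the latter point is not deleted in that step. So $W_j$ is full in $W_{j-1}$, and $W=W_n$ is as required.
\end{proof}

The next lemma deals with two sets, and allows $K$ to contain units.

\begin{lem}\label{lem:separate}
Let $G$ be ample and essentially principal, and assume condition $(4)$ of Theorem~\ref{B}. If $K\subseteq G$ is compact and $U_1,U_2\subseteq X$ are compact open, then there are full subsets $W_i\subseteq U_i$ with $W_1KW_2=\emptyset$.
\end{lem}

\begin{proof}
We first show that every compact open $V\subseteq X$ is the disjoint union of two full subsets. Suppose that $VGu=\{u\}$ for some $u\in V$. Then $u$ has trivial isotropy and $V\cap[u]=\{u\}$. As $V$ is open, $u$ is isolated in $D=\overline{[u]}$. The projection $p=1_{\{u\}}\in C_0(D)$ then satisfies $pC_r^*(G_D)p=\C p$, contrary to $(4)$. Hence $d$ maps the open set $VGV\setminus X$ onto $V$, and by compactness $d(L)=V$ for some compact $L\subseteq VGV\setminus X$. Lemma~\ref{lem:marker} gives a full subset $P\subseteq V$ with $PLP=\emptyset$. Every point of $P$ is the domain of an element of $L$, whose range must lie in $V\setminus P$. So $V\setminus P$ is full as well.

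Now cover $K$ by finitely many compact open bisections. We may treat these one after another, so assume that $K$ is itself such a bisection. Put $S=U_1KU_2$, split $d(S)=P\sqcup Q$ into full subsets, and set
$$W_1=U_1\setminus r(SP),\qquad W_2=U_2\setminus Q.$$
An element of $S$ with domain in $W_2$ lies in $SP$, so its range is outside $W_1$. Thus $W_1KW_2=\emptyset$. The set $W_2$ is full in $U_2$ because it contains $P$ and $Q\subseteq[P]$. The set $W_1$ is full in $U_1$ because it contains $r(SQ)$ and $r(SP)\subseteq[P]=[Q]=[r(SQ)]$.
\end{proof}

\subsection*{From positive elements to projections and back}

\begin{prop}\label{prop:compress}
Let $G$ be ample, inner exact and essentially principal. For $a\in A_+$ and $\epsilon>0$ there are a compact open set $U\subseteq X$ and $\delta>0$ such that
$$1_Ua1_U\geq\delta1_U\qquad\text{and}\qquad(a-\epsilon)_+\in\gen{1_U}.$$
Consequently, every ideal of $A$ equals $\ker\pi_D$ for some closed invariant set $D$.
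\end{prop}

\begin{proof}
Let $O=\{u\in X\mid E(a)(u)>0\}$. Faithfulness of $E_{X\setminus[O]}$ gives $\pi_{X\setminus[O]}(a)=0$, so $a\in I_{[O]}$ by inner exactness. Pick $f\in C_c(G_{[O]})$ with $\norm{a-f}<\epsilon$. By \eqref{eq:compact}, $d(\supp f)\subseteq[V]$ for some compact open $V\subseteq O$, and then $f\in\gen{1_V}$ by \eqref{eq:generated}. So $a$ has norm less than $\epsilon$ modulo $\gen{1_V}$, whence $(a-\epsilon)_+\in\gen{1_V}$.

Choose $\delta>0$ with $E(a)\geq3\delta$ on $V$, and $h\in C_c(G)$ with $\norm{a-h}<\delta$. Lemma~\ref{lem:marker}, applied to $K=(\supp h)\setminus X$, gives a full subset $U\subseteq V$ with $1_Uh1_U=E(h)1_U$. Hence $\norm{1_Ua1_U-E(a)1_U}\leq2\delta$, so $1_Ua1_U\geq\delta1_U$. Moreover $\gen{1_U}=\gen{1_V}$.

If $a$ lies in an ideal $I$, the inequality shows that $1_U\in I$, so $(a-\epsilon)_+\in I_{U_I}$. As $a\in I_+$ and $\epsilon$ are arbitrary, $I=I_{U_I}=\ker\pi_{X\setminus U_I}$.
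\end{proof}

For the way back we need an elementary fact. If an ideal of a $C^*$-algebra $B$ is generated by a set $\mathcal E$ of projections, then each of its positive elements $b$ is a limit of finite sums
\begin{equation}\label{eq:sums}
\textstyle\sum_k y_k^*y_k\qquad\text{with }y_k\in e_kB,\ e_k\in\mathcal E.
\end{equation}
To see this, approximate $b^{1/2}$ by $x=\sum_{k=1}^nx_ke_kz_k$. Then $x^*x\leq m:=n\sum_k\norm{x_k}^2z_k^*e_kz_k$. For $\eta>0$ and $t=(m+\eta)^{-1/2}|x|$, the element $t^*mt$ has the form \eqref{eq:sums}, and $0\leq x^*x-t^*mt=\eta|x|(m+\eta)^{-1}|x|\leq\eta$.

\begin{lem}\label{lem:absorb}
Let $p$ be a projection in a $C^*$-algebra $B$ whose image in every quotient of $B$ is zero or infinite. Then every positive element of $\gen p$ is a limit of elements $y^*y$ with $y\in pB$.
\end{lem}

\begin{proof}
For an isometry $v$ of $pBp$ put $e_v=p-vv^*$, and let $J$ be the ideal of $B$ generated by all the $e_v$. We have $e_{vw}=e_v+ve_wv^*$. So if $y\in e_vB$ and $z\in e_wB$, then
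$$y+vz\in e_{vw}B\qquad\text{and}\qquad(y+vz)^*(y+vz)=y^*y+z^*z.$$
By \eqref{eq:sums}, every positive element of $J$ is therefore a limit of single terms $y^*y$ with $y\in e_vB\subseteq pB$ for some $v$. It remains to show that $p\in J$.

Suppose not, and denote images in $B/J$ by bars. As $\bar p$ is infinite, there is $x\in pBp$ such that $\bar x$ is a non-unitary isometry of $\bar p(B/J)\bar p$. Since $(p-x^*x)_+\in J$, we find $v$ and $y\in e_vB$ with $\norm{y^*y-(p-x^*x)_+}<1/2$. Replacing $y$ by $yp$, we may assume that $y\in pBp$. Then $w=vx+y$ satisfies $w^*w=x^*x+y^*y\geq p/2$, so $u=w(w^*w)^{-1/2}$ is an isometry of $pBp$. Since $y\in J$, we have $\bar u=\bar v\bar x$. But $\bar u$ and $\bar v$ are unitaries of the corner, because $e_u,e_v\in J$. So $\bar x$ is unitary, a contradiction.
\end{proof}

\subsection*{The main theorem}

\begin{thm}[{\cite[Theorem~4.2]{BL20}}]\label{thm:main}
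If $G$ is ample, inner exact and essentially principal, then conditions $(1)$--$(4)$ of Theorem~\ref{B} are equivalent.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Take $a_1=a_2=c=a$ in \eqref{eq:spi} and use the row $s=(s_1,s_2)$.

$(2)\Rightarrow(3)$: This is immediate from the definition.

$(3)\Rightarrow(4)$: By compactness, a non-zero projection of $C_0(D)$ has the form $1_{V\cap D}=\pi_D(1_V)$ with $V\subseteq X$ compact open. A non-zero homomorphic image of a properly infinite projection is properly infinite, hence infinite.

$(4)\Rightarrow(1)$: Let $a_1,a_2\in A_+$, $c\in A$ and $0<\epsilon\leq1$, and put $M=1+\max_i\norm{a_i}$. Proposition~\ref{prop:compress} provides compact open sets $U_1,U_2$ and $\delta>0$ with
$$1_{U_i}a_i1_{U_i}\geq\delta1_{U_i},\qquad b_i:=(a_i-\epsilon/2)_+\in\gen{1_{U_i}}.$$
Choose $f\in C_c(G)$ with $\norm{c-f}\leq\epsilon\delta/M$. By Lemma~\ref{lem:separate} there are full subsets $W_i\subseteq U_i$ with $W_1(\supp f)W_2=\emptyset$. The projections $p_i=1_{W_i}$ satisfy
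$$p_ia_ip_i\geq\delta p_i,\qquad b_i\in\gen{p_i},\qquad p_1fp_2=0.$$
By Proposition~\ref{prop:compress} every quotient map of $A$ is some $\pi_D$, so by $(4)$ the image of $p_i$ in every quotient is zero or infinite. Lemma~\ref{lem:absorb} now gives $y_i\in p_iA$ with $\norm{y_i^*y_i-b_i}\leq\epsilon/2$. In particular $\norm{y_i}^2\leq M$. Put
$$s_i=(p_ia_ip_i)^{-1/2}y_i\in p_iA,$$
where the inverse is taken in $p_iAp_i$ (and $s_i=0$ if $p_i=0$). Then $s_i^*a_is_i=y_i^*y_i$ is within $\epsilon$ of $a_i$. Since $\norm{s_i}^2\leq M/\delta$ and $s_1^*fs_2=0$, we also have
$$\norm{s_1^*cs_2}=\norm{s_1^*(c-f)s_2}\leq\frac M\delta\cdot\frac{\epsilon\delta}M=\epsilon.$$
This proves \eqref{eq:spi}.
\end{proof}

We finish with the criterion in terms of paradoxical decompositions. Following \cite[Definition~4.5]{BL20}, call a compact open set $V\subseteq X$ \emph{paradoxical} if there are compact open bisections $S_1,\dots,S_{n+m}$ whose ranges are pairwise disjoint subsets of $V$, such that $V=\bigcup_{j\leq n}d(S_j)=\bigcup_{j>n}d(S_j)$.

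\begin{cor}[{\cite[Corollary~4.12]{BL20}}]
Let $G$ be ample, inner exact and essentially principal. If $X$ has a basis of paradoxical compact open sets, then $C_r^*(G)$ is strongly purely infinite.
\end{cor}

\begin{proof}
Let $V$ be paradoxical. After shrinking the $S_j$ we may assume that both unions are disjoint. Then $\sum_{j\leq n}1_{S_j}$ and $\sum_{j>n}1_{S_j}$ are isometries of $1_VA1_V$ with orthogonal ranges, so every non-zero image of $1_V$ is infinite. Each non-zero projection of $C_0(D)$ dominates such an image $\pi_D(1_V)$, and is therefore infinite. Thus condition $(4)$ holds.
\end{proof}

\end{document}
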